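# Geographic speciation in the Derrida–Higgs model: complete isolation and the infinite population limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the Derrida–Higgs model on two islands of $M$ individuals each, with mutation and migration rates of order $1/M$ and with the fecundity threshold enforced at every mating. We prove that, once the overlap between the islands reaches the threshold, reproductive isolation becomes complete within $o(M)$ generations, although hybrids can at first mate with both populations. When the threshold lies below the equilibrium overlap of an isolated island, we obtain the limit of the whole subsequent history: it is an explicit diffusion in which species spread, split and die out. Two consequences follow. The average overlaps obey, in the limit, exactly the same laws as in the absence of speciation, as earlier simulations had suggested. The long-run rate of speciation vanishes as the inverse logarithm of the distance from the transition, with a coefficient which we compute.

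Neutral models in which mating requires genetic similarity are among the simplest in which species can form (Higgs and Derrida 1991, 1992, hereafter DH). Manzo and Peliti (1994, hereafter MP) distributed such a population over islands. They computed the average overlaps in the absence of the mating constraint, and found in simulations that species appear when the overlap between islands falls below the threshold. They also noticed that the unconstrained formulae keep describing the averages when several species coexist.

Later work has followed two routes. The first keeps the individuals, and combines simulations with estimates drawn from the unconstrained dynamics. In this way Princepe *et al* (2022) estimated the number of species on two islands, and Marquioni and de Aguiar (2024) and Braha *et al* (2026) the genome length needed for sympatric speciation. The second reduces each island to a single genotype (Gavrilets 2000, Yamaguchi and Iwasa 2013, Miró Pina and Schertzer 2019, Lambert *et al* 2025). It yields analytical results, but leaves no room for hybrids or for species sharing an island. Reproductive isolation has been proved in an individual-based model with a one-locus mating preference (Coron *et al* 2018). We know of no such proof for the DH dynamics.

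The difficulty is that a mean overlap at threshold does not stop gene flow. A migrant which cannot mate with most residents can still mate with the descendants of earlier migrants, and it can found a colony. The aim of this paper is to control these effects, and to derive from the individual-based rules both the first speciation event and all the later ones.

We begin by recalling the model, in the limit of infinite genomes. Each of two islands holds $M$ individuals. The overlaps $q^{\alpha\beta}$ are initially equal to 1. Two individuals are *compatible* if $q^{\alpha\beta}\ge q_0$, where $0<q_0<1$. A generation consists of the following steps:

(i) each individual moves to the other island with probability $\epsilon$;

(ii) on each island $M$ offspring are produced independently. The first parent $\alpha'$ of $\alpha$ is uniform on the island. The second parent $\alpha''$ is uniform among the inhabitants compatible with $\alpha'$, which include $\alpha'$ itself;

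(iii) the new overlaps are $q^{\alpha\alpha}=1$ and

$$q^{\alpha\beta}=\tfrac14 e^{-4\mu}\left(q^{\alpha'\beta'}+q^{\alpha'\beta''}+q^{\alpha''\beta'}+q^{\alpha''\beta''}\right),\qquad\alpha\ne\beta. \tag{1}$$

A *species* is a connected component of the compatibility graph on all $2M$ individuals. A *clique* is a set in which all pairs are compatible. Two sets are *isolated* if no compatible pair joins them.

We fix $\nu=4\mu M>0$ and $\sigma=\epsilon M>0$, and assign the time $t=k/M$ to generation $k$. Without the constraint, the mean overlaps within and between islands obey, for $M\to\infty$,

$$\dot Q=1-(1+\nu)Q+2\sigma(P-Q),\qquad \dot P=-\nu P+2\sigma(Q-P). \tag{2}$$

The fixed point (MP, in the form given by Princepe *et al* 2022) is

$$Q^*=\frac{\nu+2\sigma}{\nu^2+4\nu\sigma+\nu+2\sigma},\qquad P^*=\frac{2\sigma}{\nu^2+4\nu\sigma+\nu+2\sigma}, \tag{3}$$

and the slower relaxation rate is

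$$\lambda=\nu+2\sigma+\tfrac12-\sqrt{\tfrac14+4\sigma^2}. \tag{4}$$

Let $(Q^0,P^0)$ be the solution starting from $(1,1)$. The system is cooperative, meaning that its off-diagonal coefficients are nonnegative. Both derivatives start at $-\nu$, and therefore stay negative. Subtracting the equations shows that $Q^0>P^0$ for $t>0$. If $q_0>P^*$, we define $t_*$ by $P^0(t_*)=q_0$.

**Theorem 1.** *If $q_0\le P^*$, then for every $T$, with probability tending to 1, all pairs are compatible up to generation $TM$. If $q_0>P^*$, then with probability tending to 1 all pairs are compatible up to a generation $(t_*-o(1))M$, and at a generation $(t_*+o(1))M$ there are exactly two species. Each is a clique and coincides with one island up to $o(M)$ individuals.*

To describe what happens next we define a *limit process*. Each species $a$ has a frequency $x_i^a$ on island $i$. Denoting the other island by $j$, we set

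$$dx_i^a=\sigma(x_j^a-x_i^a)\,dt+dN_i^a,\qquad d\langle N_i^a,N_{i'}^b\rangle=\delta_{ii'}\,x_i^a(\delta_{ab}-x_i^b)\,dt, \tag{5}$$

where the $N_i^a$ are continuous martingales. Each species also carries its own mean overlaps, $Q_i$ within island $i$ and $P$ between the islands:

$$\begin{aligned}\dot Q_i&=\frac{1-Q_i}{x_i}-\nu Q_i+2\sigma\frac{x_j}{x_i}(P-Q_i),\\ \dot P&=-\nu P+\sigma\frac{x_2}{x_1}(Q_2-P)+\sigma\frac{x_1}{x_2}(Q_1-P).\end{aligned} \tag{6}$$

A species dies when $x_1=x_2=0$. When its $P$ reaches $q_0$ it is replaced by two species, one with frequencies $(x_1,0)$ and overlap $Q_1$, the other with frequencies $(0,x_2)$ and overlap $Q_2$. Initially there is one species, with all variables equal to 1. The picture of species whose sizes drift and drive their internal overlaps goes back to DH, who proposed it for a single island.

**Theorem 2.** *Let $q_0<1/(1+\nu)$. The limit process is well defined, and it can be coupled to the model so that, for all $T,a>0$, the following holds with probability tending to 1. At all times $t\le T$ farther than $a$ from the splittings and extinctions of the limit, the species of the model are cliques and correspond one to one to those of the limit. Their frequencies are within $a$ of the limiting ones. So is $Q_i$ when $x_i>a$, and so is $P$ when $x_1,x_2>a$.*

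Since $Q^*<1/(1+\nu)$, this covers the whole geographic regime $P^*<q_0<Q^*$ of MP. Let now $\langle q\rangle_{ii'}$ be the overlap averaged over all pairs living on islands $i$ and $i'$, whatever their species.

**Theorem 3.** *Let $q_0<1/(1+\nu)$. At each time $t$, $\mathbb E\langle q\rangle_{ii}\to Q^0(t)$ and $\mathbb E\langle q\rangle_{12}\to P^0(t)$. The averages of $\langle q\rangle_{ii}$ and $\langle q\rangle_{12}$ over the first $TM$ generations tend in probability to $Q^*$ and $P^*$, as $M\to\infty$ and then $T\to\infty$.*

The averages thus show no trace of the transition. The rate of speciation, on the other hand, rises faster than any power of $q_0-P^*$.

**Theorem 4.** *Let $J(t)$ be the expected number of splittings of the limit process up to time $t$, and let $\Lambda=\lambda^{-1}\log[1/(q_0-P^*)]$. There is a constant $C(\nu,\sigma)$ such that, for small $q_0-P^*>0$,*

$$\frac1{\Lambda+C}\le\liminf_{t\to\infty}\frac{J(t)}t\le\limsup_{t\to\infty}\frac{J(t)}t\le\frac1{\Lambda-C}. \tag{7}$$

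*As $q_0\downarrow P^*$, the upper and lower long-run limits of the expected fraction of time with more than one species are both $(\tau_0+o(1))/\Lambda$. Here $\tau_0$ is the mean time in which a frequency pair obeying (5) goes from $(1,0)$ to $(0,0)$ or $(1,1)$.*

We now turn to the proofs. Positive constants $c,C$ may change from line to line. We write w.h.p. for "with probability tending to 1", and call a probability *negligible* if it is smaller than every power of $1/M$. We put

$$\ell=\lceil\log^2M\rceil,\qquad K=\lceil120\log M\rceil,\qquad L=\lceil\sqrt{\log M}\,\rceil .$$

We cancel any migration step in which more than $\ell$ individuals would move. Over $O(M)$ generations this changes the model with negligible probability.

It is convenient to write $q^{\alpha\beta}=S^\alpha\cdot S^\beta$, with unit vectors

$$S^\alpha=\tfrac12e^{-2\mu}(S^{\alpha'}+S^{\alpha''})+\zeta^\alpha. \tag{8}$$

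Each $\zeta^\alpha$ points, with a random sign, in a new direction orthogonal to all the others. Let $w^\alpha_\gamma$ be the fraction of the lines of descent of $\alpha$ which lead to $\gamma$, $k$ generations earlier (cf. Derrida *et al* 2000). Iterating (8) gives

$$q^{\alpha\beta}\ge e^{-4\mu k}\sum_{\gamma,\gamma'}w^\alpha_\gamma w^\beta_{\gamma'}\,q^{\gamma\gamma'}, \tag{9}$$

with equality if the two pedigrees share no individual born after that generation. By (1), the descendants of isolated sets stay isolated as long as each set breeds within itself. Also, the smallest overlap in such a set decreases at most by the factor $e^{-4\mu}$ per generation.

Labels inherited from the first parent form a neutral Wright–Fisher chain with migration. We use two classical facts (Shiga 1982, Ethier and Kurtz 1986, Notohara 1990). If the initial label frequencies converge, their paths converge in law to the unique solution of (5). Moreover, (5) is dual to the coalescent in which lineages change island at rate $\sigma$ and each pair on the same island merges at rate 1.

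We first examine the limit process.

**Lemma 1.** *Given the frequencies, (6) has a unique bounded solution, with $Q_i$ defined where $x_i>0$ and $P$ where $x_1x_2>0$. Only the variables defined at the start need initial values. While the species lives, $P$ extends continuously by $P=Q_i$ where $x_j=0$. If $q_0<1/(1+\nu)$, then in the limit process*

$$Q_i\ge q_1:=\frac{1+2\sigma q_0}{1+\nu+2\sigma}>q_0,$$

*and no species splits before the age $\nu^{-1}\log(q_1/q_0)$.*

*Proof.* Let $x_i(s)=0$, and let $y$ be the maximum of $x_i$ within a small distance $h$ of $s$. The martingale $N_i$ is a Brownian motion run at speed at most $x_i$. If $y\ge h$, Lévy's modulus of continuity gives $y\le\sigma h+C\sqrt{hy\log(1/h)}$. Hence $y\le Ch\log(1/h)$, and $\int dt/x_i$ diverges on both sides of every zero.

On a positivity interval which begins at a zero, the variation of constants formula therefore has no boundary term. It expresses the $Q_i$ in terms of $P$, with Lipschitz constant $2\sigma/(1+2\sigma)$ in the supremum norm. It expresses $P$ in terms of the $Q_i$, with constant 1. The composed map is a monotone contraction which preserves $[0,1]$, and this gives existence and uniqueness. Near a zero of $x_2$, the difference $z=P-Q_1$ obeys $\dot z=-\sigma(x_1/x_2)z+O(1)$, so it tends to zero there.

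The same formula shows that $Q_i$ is a weighted average of its initial value and of past values of $(1+2\sigma x_jP)/(1+\nu x_i+2\sigma x_j)$. This ratio is at least $q_1$ while $P\ge q_0$. Finally, a species is born with $P\ge q_1$, and $\dot P\ge-\nu P$ when $P\le q_1$. ∎

In particular, only finitely many splittings occur in a finite time.

**Lemma 2.** *Let $q_0<1/(1+\nu)$. Almost surely $x_1x_2>0$ and $\dot P<0$ at every splitting, and $\liminf P>q_0$ at every extinction.*

*Proof.* On the axes $P\ge q_1$, so $x_1x_2>0$ at a splitting time $\tau$. The first species follows (2). Any other is born on an axis. The interval of positivity of $x_1x_2$ which contains $\tau$ then contains an earlier interval $[s,s']$, with ends at rational ages, on which $(x_1,x_2)$ lies in the open unit square.

The coordinates $y_i=2\arcsin\sqrt{x_i}$ have unit diffusion matrix there. By Girsanov's theorem we may, in identifying null events, take $y$ to be a Brownian motion on $[s,s']$. Fix a smooth planar function $h$ vanishing at $s$ and $s'$. Write the Brownian bridge as $y^\perp+\xi h$, with $\xi$ Gaussian and independent of the rest of the path. Continuing (5) and (6) without splitting, we have after $s'$, as long as $x_1x_2>0$,

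$$P(t)=F(t,\xi)=c_0(t)+\mathbf c(t)\cdot(Q_1,Q_2,P)(s').$$

Here $F$ is $C^1$, the coefficients do not depend on $\xi$, and $\mathbf c(t)$ is nonnegative and nonzero.

Where $\partial_\xi F\neq0$, the set $F=q_0$ is locally a $C^1$ graph $\xi(t)$, whose critical points are the points with $\partial_tF=0$. By Sard's theorem the corresponding values of $\xi$ form a null set. Thus, almost surely, $\dot P(\tau)=0$ implies that $P(\tau)$ has zero derivative in every direction $h$ of a countable dense family. By continuity in the supremum norm, the same holds for every continuous $h$ vanishing at the ends.

Consider however the perturbation $x_i\to x_ie^{-\xi\phi}$, with $\phi>0$ on $(s,s')$ and zero at the ends. It leaves $x_1/x_2$ unchanged, and adds the positive sources $\phi(1-Q_i)/x_i$ to the linearisation of (6). That system is cooperative and irreducible, so all three overlaps at $s'$ have positive derivative. So has $P(\tau)$, which is a contradiction.

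Before an extinction, $z=(q_1-P)_+$ obeys $\dot z\le\nu-\sigma(x_1/x_2+x_2/x_1)z$. If the bracket is not integrable on any final interval, then $z\to0$. Otherwise $P$ has a limit, which has the form $F$ above for $[s,s']$ close to the extinction. The solutions $\xi$ of $F=q_0$ with $\partial_\xi F\ne0$ are countable, and the same argument shows that the limit differs from $q_0$. ∎

We next introduce an auxiliary *free dynamics*. The population is divided into classes, inherited from the first parent. A *local population* is the part of a class which lives on one island. The second parent is drawn uniformly from the local population of the first, regardless of overlaps. If all local populations are cliques, the true and the free dynamics can be coupled so as to agree until the first birth with parents in different classes.

For a given class, let $n_i$ be its size and $\bar S_i$ its mean vector on island $i$. We set $x_i=n_i/M$, $Q_i=|\bar S_i|^2$ and $P=\bar S_1\cdot\bar S_2$.

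**Lemma 3.** *In the free dynamics with convergent initial data, $x_i$, $x_i^2Q_i$ and $x_1x_2P$ converge jointly in law, uniformly on bounded time intervals, to the quantities given by (5) and (6). The extinction times converge with them.*

*Proof.* Suppose $n_i\ge aM$. Migration changes $\bar S_i$ by $\epsilon(n_j/n_i)(\bar S_j-\bar S_i)+O(M^{-2})$ on average, with variance $O(M^{-2})$. Given the new size $n$, reproduction changes $Q_i$ on average into $1/n+(1-1/n)e^{-4\mu}Q_i$, and $P$ into $e^{-4\mu}P$. These are the drifts in (6).

Let $\Sigma$ be the covariance operator of the vectors of a local population, with Hilbert–Schmidt norm $\|\Sigma\|$. For two distinct offspring, centred at their common expectation, the mean square of the scalar product is at most $\|\Sigma\|^2/4$. Centring at the empirical mean instead can only reduce the norm of the Gram matrix. The diagonal terms and the migrants contribute $O(\ell/M)$, so that

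$$\mathbb E\|\Sigma_{\rm new}\|^2\le\tfrac14\|\Sigma\|^2+O(\ell/M).$$

The conditional variance of an increment of $Q_i$ is $O(\|\Sigma_i\|/M+M^{-2})$, and similarly for $P$ when both sizes exceed $aM$. The martingale parts thus vanish on any time interval on which the relevant sizes exceed $aM$. Every subsequential limit is a bounded solution of (6), and Lemma 1 identifies it.

Finally, let $n=n_1+n_2$. Binomial sampling gives

$$\mathbb E\sqrt{n_{\rm new}}\le(1+C/M)\sqrt n-c/\sqrt n\le\sqrt n-c'/\sqrt M$$

for $1\le n\le c''M$. By optional stopping, a class of size $o(M)$ dies w.h.p. within $o(M)$ generations. ∎

Means are not enough to decide compatibility. The next lemma makes the blending argument of MP uniform over individuals.

**Lemma 4.** *Let a local population of size at least $aM$ reproduce freely $L$ times without migration. Let $\phi$ be a function on its initial members, with values in $[0,1]$ and mean $\bar\phi$. Up to a negligible probability, every final member $\alpha$ satisfies $|\sum_\gamma w^\alpha_\gamma\phi(\gamma)-\bar\phi|\le2^{-L/4}$.*

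*Proof.* Condition on the sizes, which stay above $aM/2$ up to a negligible probability. The pedigree of $\alpha$ involves fewer than $2^{L+1}$ uniform draws. More than $r$ of them repeat an earlier draw with probability at most $M^{-r-1+o(1)}$. Otherwise each ancestor is reached by at most $2^r$ lines, so each draw of the last round has weight at most $2^{r-L}$. These draws are independent of each other and of their weights. Hoeffding's inequality bounds the probability of a larger deviation by $2\exp(-2^{L/2-r})$. Since $r$ is arbitrary, a union bound over $\alpha$ concludes the proof. ∎

Take two such local populations, with initial mean vectors $v$ and $v'$. Apply the lemma to the overlaps with each initial individual, and to the scalar products with $v$ and $v'$. By (9), uniformly over the final members,

$$q^{\alpha\beta}\ge|v|^2-o(1),\qquad S^\alpha\cdot v=|v|^2+o(1),\qquad q^{\alpha\gamma}=v\cdot v'+o(1), \tag{10}$$

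where $\alpha,\beta$ belong to the first population and $\gamma$ to the second. A stretch of $L$ generations without migration has probability $M^{-o(1)}$. Up to a negligible probability, one occurs in every interval of $\sqrt M$ generations.

We also need a statement valid for small populations. Given two classes, a *block* is the set of pairs formed, after migration, by a local population of one class and a local population of the other. It is *dense* if it is nonempty and at least half of its pairs are compatible.

**Lemma 5.** *In $K$ generations of the free dynamics, except with probability $O(1/M)$, either at least $K/2$ generations have a dense block, or the two classes end up isolated. The same holds for the pairs of a single block, as long as migration brings no compatible pair into it.*

*Proof.* Let $z=(q-q_0)_+$, and let $U$ be the sum of $z^2$ over the pairs considered. Migration does not increase $U$. For a pair of offspring, $z$ is at most the average of four parental values. Four of the sixteen products in the square of this average have independent factors.

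If a fraction $p$ of the block is compatible, then $\bar z^2\le p\,\overline{z^2}$. Reproduction therefore multiplies the expected contribution of the block by at most $(1+C\ell/M)(3+p)/4$. Hence $(8/7)^{r_k}(1+C\ell/M)^{-k}U_k$ is a supermartingale, where $r_k$ counts the generations without a dense block.

Since $U_0\le4M^2$, Markov's inequality shows that, except with probability $O(1/M)$, $r_{K-1}\ge K/2-1$ implies $U_{K-1}\le M^{-4}$. All the overlaps considered are then at most $q_0+M^{-2}$. One more factor $e^{-\nu/M}$ takes them below $q_0$. ∎

We can now treat the crossing of the threshold. Consider a set isolated from the rest of the population. At generation 0 let it have $(x_i+o(1))M$ members on island $i$, with $x_i>0$. Assume that, uniformly,

$$q^{\alpha\beta}\ge q_0+g_i-o(1),\qquad S^\alpha\cdot\bar S_i=q_0+g_i+o(1),\qquad q^{\alpha\gamma}=q_0+o(1), \tag{11}$$

for $\alpha,\beta$ on island $i$ and $\gamma$ on the other. Assume also that $g=\min(g_1,g_2)>0$ and that

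$$-\nu q_0+\sigma\frac{x_2}{x_1}g_2+\sigma\frac{x_1}{x_2}g_1=:-2V<0. \tag{12}$$

**Proposition.** *For every $a>0$, the following has probability tending to 1 in the true dynamics, as $M\to\infty$ and then $\delta\to0$. At generation $\lfloor\delta M\rfloor$ the descendants of the set form two species, each with all internal overlaps at least $q_0+g/4$. Their frequencies are within $a$ of $(x_1,0)$ and $(0,x_2)$. The vectors $\bar S_i$ have stayed within $a$ of their initial values.*

*Proof.* We consider only descendants of the set. We choose small constants $\theta,\eta,\rho,\delta$, in this order. They satisfy in particular

$$\eta\le2^{-17},\qquad\rho\le\eta^2,\qquad360\sigma\rho<1/30,\qquad\delta\le\rho,\qquad2\nu\delta<g\eta.$$

In Steps 1–3 the constants $C$ do not depend on them.

*Step 1: which pairs can be incompatible.* Let $f_\alpha$ be the fraction of the ancestry of $\alpha$ which lived on island 2 at generation 0. By (9) and (11), up to generation $\delta M$,

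$$q^{\alpha\beta}\ge q_0+g\left[(1-f_\alpha)(1-f_\beta)+f_\alpha f_\beta\right]-2\nu\delta. \tag{13}$$

We call $A=\{f<1/2\}$ and $B=\{f\ge1/2\}$ the two *sides*. Within a side the bracket is at least $1/2$, so each side is a clique with overlaps at least $q_0+g/4$. The bracket is always at least $\min(f_\alpha,1-f_\alpha)$, and likewise for $\beta$. Hence in an incompatible pair one member has $f<\eta$ and the other $f>1-\eta$.

The members of $A$ on island 1 and of $B$ on island 2 are *natives*, and the others are *foreigners*. Put $u=f$ on island 1 and $u=1-f$ on island 2. A bar with index $i$ denotes the mean on island $i$. A generation $k\le\delta M$ is *regular* if, for both islands,

$$|n_i/M-x_i|+|\bar S_i-\bar S_i(0)|+\bar u_i\le\rho^2. \tag{14}$$

In a regular generation, before and after migration, at most a fraction $\rho$ of each island has $u\ge\eta$. Moreover, (8) and (11) give, for $\alpha$ on island $i$,

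$$S^\alpha\cdot\bar S_j=q_0+g_ju_\alpha+O(\rho). \tag{15}$$

*Step 2: the constraint can hardly speed up gene flow.* Consider one island after migration, in a regular generation. Let it have $n$ members, and let $\alpha$ have $d_\alpha$ compatible partners on it. A compatible ordered pair is chosen as parents with probability $\pi_{\alpha\beta}=1/(nd_\alpha)$, and we set $\pi=0$ for other pairs. Put

$$D=\sum\pi_{\alpha\beta}(u_\alpha-u_\beta)^2,\qquad\omega_{\alpha\beta}=\pi_{\alpha\beta}\,(1-d_\alpha/d_\beta)_+ .$$

For any trait $y$, pairing $(\alpha,\beta)$ with $(\beta,\alpha)$ shows that the mean over parents exceeds the population mean by

$$s(y)=\sum\pi_{\alpha\beta}\frac{y_\alpha+y_\beta}2-\bar y=\frac12\sum\omega_{\alpha\beta}(y_\beta-y_\alpha). \tag{16}$$

We claim that

$$\sum\omega_{\alpha\beta}\le\min(18D,2\rho),\qquad\sum\omega_{\alpha\beta}(u_\beta-u_\alpha)_+\le19\eta D. \tag{17}$$

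Indeed $\omega_{\alpha\beta}>0$ requires $d_\alpha<n$, so $u_\alpha<\eta$ or $u_\alpha>1-\eta$. If $\beta$ is on the other side, then $|u_\alpha-u_\beta|\ge1/3$, and these pairs contribute at most $9D$ to $\sum\omega$.

If $\beta$ is on the same side, then $d_\beta-d_\alpha\le e_\beta$, where $e_\beta$ counts the partners $\gamma$ of $\beta$ with $|u_\gamma-u_\beta|\ge1/3$. Thus $\omega_{\alpha\beta}\le e_\beta/(nd_\alpha d_\beta)$. The sum of $1/d_\alpha$ over a side is at most 1, because the side is a clique. These pairs therefore contribute at most $\sum e_\beta/(nd_\beta)\le9D$.

The pairs with $u_\alpha>1-\eta$ have total weight at most $\rho$, and satisfy $u_\beta-u_\alpha\le\eta$. The pairs with $u_\alpha<\eta$ satisfy $\omega\le\rho\pi$. This gives the bound $2\rho$. It also shows that the terms with $u_\beta-u_\alpha>\eta$ contribute at most $\rho D/\eta\le\eta D$ to the second sum, and (17) follows.

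By (15)–(17), both $s(S\cdot\bar S_j)$ and $s(u^2)$ are at most $C\eta D$, and $|s(S)|\le\min(18D,2\rho)$. Reproduction changes $\overline{u^2}$ on average by $s(u^2)-D/4$. Since the islands reproduce independently, it changes $P$ on average into $e^{-4\mu}(\bar S_1+s_1(S))\cdot(\bar S_2+s_2(S))$. Migration acts on $P$ as in Lemma 3, and changes $\overline{u^2}$ by $O(1/M)$ on average.

Set $W=P+\theta(\overline{u^2}_1+\overline{u^2}_2)$. By (12), in a regular generation the conditional mean of its increment satisfies

$$\mathbb E\,\Delta W\le\frac{-2V+C(\rho+\theta)}M-\Big(\frac\theta4-C\eta\Big)\mathbb E(D_1+D_2)\le-\frac VM-\frac\theta8\,\mathbb E(D_1+D_2), \tag{18}$$

provided $\theta$ is small and $\eta$ is small compared with $\theta$.

*Step 3: the mean overlap falls strictly below threshold.* All overlaps are at least $q_0-\nu k/M-o(1)$. Adding a suitable $o(1)$ constant to $W_k-q_0+\nu k/M$, we obtain a process $Y_k\ge0$ with $Y_0=o(1)$.

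Summing (18) up to the first irregular generation gives $\mathbb E\sum(D_1+D_2)\le8\nu\delta/\theta+o(1)$. In each migration or reproduction step, the increments of $n_i/M$, $\bar S_i$ and $\bar u_i$ have conditional mean $O(1/M+D_i)$ and conditional variance $O(1/M)$. By Doob's inequality, the maximum of the left side of (14), up to and including the first irregular generation, has expectation at most

$$C(\sqrt\delta+\delta/\theta)+o(1). \tag{19}$$

Thus all generations up to $\delta M$ are regular, with a probability which tends to 1 as $\delta\to0$. All assertions of the Proposition now follow, except the isolation of the sides.

Put $R_k=MY_k/k\ge0$. By (18), in a regular generation,

$$\mathbb E\,\Delta R_k\le-\frac{R_k-\nu+V}{k+1}.$$

Fix $\delta_0<\delta/2$. At generation $\lceil\delta_0M\rceil$, the expectation of $R$ over regular histories is at most $\nu+o(1)$. By optional stopping, the probability that the history is regular and $R>\nu-V/2$ throughout $[\delta_0M,\delta M/2]$ is at most $C/\log(\delta/2\delta_0)+o(1)$.

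Let $k_1$ be the first generation of this interval with $R\le\nu-V/2$. Then $W_{k_1}\le q_0-2\kappa$, where $\kappa=V\delta_0/4$. The steps of $W$ have conditional mean at most $C/M$ and conditional variance $O(1/M)$. Hence w.h.p. $P\le W\le q_0-\kappa$ during the next $M^{0.9}$ generations, as long as they are regular.

We say that the process *stops* at the first generation after $k_1$ which is irregular, or has $P>q_0-\kappa$, or has isolated sides. We shall prove:

(∗) From any state reached before stopping, the process stops within $M^{0.8}$ generations with probability at least $M^{-1/20}$.

Given (∗), it stops w.h.p. within $M^{0.9}$ generations. The first two causes of stopping have just been shown to be unlikely, and isolation is permanent. Letting $\delta_0\to0$ and then $\delta\to0$ completes the proof.

In Steps 4–6, each lower bound on the probability of an event refers to the union of that event with stopping. A *cross birth* is a birth with parents on different sides. Its offspring has $1/4\le u\le3/4$.

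*Step 4: one hybrid can destroy a colony of any size.* On one island, after migration, let

$$b=\#\{\eta\le u\le0.6\},\qquad m=\#\{u>0.6\},\qquad h=\#\{u>0.8\}.$$

The number of offspring of any given type is binomial. Step 1 gives the following bounds on the means, up to factors $1+O(\ell/M)$.

(a) An individual with $\eta\le u\le1-\eta$ has at least $2(1-\rho)$ offspring with partners having $u<\eta$.

(b) At least $mb/(m+b)$ offspring have their first parent, but not their second, counted in $m$. They have $0.3<u\le0.8$.

(c) Offspring with $u>0.8$ have both parents counted in $m$. Their mean number is at most $hm/(m+b)+(m-h)m/n\le m^2/(m+b)$.

(d) Offspring with $u>0.6$ have both parents with $u>0.2$, and at least one counted in $m$. Sorting them by first parent, their mean number is at most $h+\rho(m-h)+bm/n\le h+2\rho m$.

We deduce three statements.

(A) *After a cross birth on an island, with probability at least $c$ one has $m<\ell^2$ there within $C\log M$ generations.*

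A given set loses more than 1% of its members in a migration step with probability $O(1/M)$, so we may exclude such losses. By (a), the hybrid produces $b\ge b_0$ with probability bounded below, for any fixed $b_0$.

Suppose $b<100m$. By (b) and Chernoff's bound, except with probability $Ce^{-cb}$, there are at least $b/200$ offspring with $0.3<u\le0.8$. By (a), with an exception of the same order, their descendants through partners with $u<\eta$ multiply by at least $3/2$ in each of the next 15 generations. These descendants have $\eta\le u\le0.6$, and $(3/2)^{15}>400$. So $b$ at least doubles in 16 generations. For large $b_0$ the successive failure probabilities sum to less than $1/2$. The doubling cannot last more than $C\log M$ generations, so we reach $b\ge100m$.

Suppose now $b\ge100m$ and $m\ge\ell^2$. Up to a negligible probability, migrants and sampling errors then matter only at relative order $o(1)$ in the following bounds. By (b)–(d), the next generation has $h'\le m/90$ and $m'\le1.1m$, and at least $0.9m$ members with $0.3<u\le0.8$. By (d) and (a), the following one has $m''\le m/80$ and $b''\ge1.35m\ge100m''$. The condition thus reproduces itself while $m$ decreases geometrically, and (A) follows.

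(B) *Let $Z=m+h\le2k$, where $k$ is a fixed power of $\ell$. Then $Z=0$ after $k$ generations with probability $M^{-o(1)}$. The same holds for the sum of $Z$ over both islands.*

Adding (c) and (d), and using $bm/n\le hb/(m+b)+\rho(m-h)$, we find that the mean of $Z$ at birth is at most

$$(1+C\ell/M)\left[2h+3\rho(m-h)\right]\le(1+C\ell/M)Z. \tag{20}$$

Offspring are independent, $(1-p)^z\ge1-pz$ for integers $z\ge0$, and each immigrant adds at most 2 to $Z$. Hence, for $0\le p\le1$,

$$\mathbb E\,(1-p)^{Z_{\rm new}}\ge e^{-3\sigma p}\,e^{-pZ}-M^{-1/2}. \tag{21}$$

This remains true if we set $Z=0$ upon stopping. Let $p_0=1$ and $p_{r+1}=1-e^{-p_r}$. Since $1/p_{r+1}\ge1/p_r+1/2$, we have $p_r\le2/(r+2)$. Iterating (21) gives

$$\Pr(Z_k=0)\ge e^{-4}(k+1)^{-6\sigma}-kM^{-1/2}.$$

For two islands one doubles $\sigma$.

(C) *If $Z=0$, then $Z\le9\ell^4$ for the next $\ell$ generations or until stopping, up to a negligible probability.*

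Indeed, by (20) and Chernoff's bound, $\sqrt Z$ grows by at most $3\ell$ per generation.

*Step 5: w.h.p. a cross birth occurs within $2M^{3/4}$ generations.* Until it does, the dynamics is free, with the sides as classes.

Suppose that after migration some individual is compatible with a quarter of the $r\ge1$ members of the other side on its island. Each of these, as a first parent, mates across sides with probability at least $1/(r+1)$. The mean number of cross births is then at least $1/8-o(1)$, and one occurs with probability at least $1/9$. This applies in particular to a dense block within one island.

Let $F$ be the total number of foreigners. While $F<M^{2/3}$, immigration gives it a drift of at least $c$ per generation, and a jump above $2M^{2/3}$ has negligible probability. By optional stopping, $F$ reaches a value $F_0\ge M^{2/3}$ w.h.p. within $M^{3/4}$ generations. In $[F_0/2,2F_0]$ its increments have mean $O(1+F_0\ell/M)$ and variance $O(F_0)$. It therefore stays in this interval w.h.p. for $\sqrt M$ generations. By Lemma 5, w.h.p. at least $\sqrt M/3$ of these generations have a dense block, unless the process stops or a cross birth occurs.

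Consider an outcome of migration which gives a dense block $X\times X'$ across the two islands, with $|X|\ge|X'|$. The two sets consist both of natives or both of foreigners, so $|X|\ge M^{2/3}/5$. At least a third of $X$ is compatible with a quarter of $X'$. Add to the migrants one such individual which has not moved. This multiplies the probability of the outcome by $\epsilon/(1-\epsilon)$, and gives a cross birth probability at least $1/9$. There are at least $cM^{2/3}$ choices, and each new outcome arises from at most $\ell$ old ones. Hence, in each generation with $F\ge M^{2/3}/2$, up to negligible terms,

$$\Pr(\text{cross birth})\ge c\,\ell^{-1}M^{-1/3}\Pr(\text{some block is dense}).$$

The expected number of such generations with a dense block before the first cross birth is thus $O(\ell M^{1/3})$. This is $o(\sqrt M)$, which proves the step.

*Step 6: proof of (∗).* By Step 5 a cross birth occurs, say on island 1. By (A) and (B), with probability $M^{-o(1)}$ we then reach $Z=0$ on that island within $O(\ell^2)$ generations.

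We next require $L$ generations without migration, at a cost $M^{-o(1)}$ in probability. Island 1 is a clique during this time, since all its members have $u\le0.6$. Unless a cross birth occurs on island 2, three populations reproduce freely: island 1, the natives of island 2, and the foreigners of island 2. The last are compatible with everyone on island 1. The initial mean overlap between the first two is therefore at most $q_0-\kappa+o(1)$. By Lemma 4 applied to $u$, and by (10), island 1 ends up containing only natives, all isolated from $B$.

We then require that no foreigner migrate during $K$ generations, and that island 1 contain no foreigner at the end. Before a cross birth, the number of foreigners on island 1 also obeys (21). Forbidding the at most $2\rho M$ foreigners to move inserts a factor $e^{-3\sigma\rho}$ at each iteration. So, with probability at least $M^{-360\sigma\rho-o(1)}$, our requirements are met to the end, or up to a cross birth.

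While they are met, no member of $A$ enters island 1. Its natives thus stay isolated from $B$, and a cross birth can only occur on island 2. For the same reason, migration brings no compatible pair into the block on island 2. The probability that this block is dense $K/2$ times without a cross birth is $O((8/9)^{K/2})=O(1/M)$. By Lemma 5, if no cross birth occurs it ends with no compatible pair, except with probability $O(1/M)$. Since island 1 has no foreigners, the sides are then isolated.

There remains the case of a cross birth on island 2, within $O(\log M)$ generations of $Z=0$ on island 1. Apply (A) to island 2 and (C) to island 1, and then (B) to both. With probability $M^{-o(1)}$ we obtain $Z=0$ on both islands, followed by $L$ generations without migration. Each island is then a clique. By Lemma 4 and (10), the sides end up equal to the islands, with mutual overlaps at most $q_0-\kappa+o(1)$.

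The whole sequence lasts less than $M^{0.8}$ generations and has probability at least $M^{-1/30-o(1)}$. This proves (∗). ∎

*Proof of Theorems 1 and 2.* We argue by induction over the splitting times. Suppose that at some stopping time all species have internal overlaps bounded away from $q_0$ from above, and that their data converge to the state of the limit process. This holds initially. Run the free dynamics with the species as classes, and realise the convergence of Lemma 3 almost surely. Let $\tau$ be the next splitting time of the limit, possibly infinite.

On a compact interval before $\tau$, all the limiting $P$ and $Q_i$ exceed $q_0+c$ for some $c>0$. This follows from Lemmas 1 and 2, or, for the first species and any $q_0$, from (2). We may assume that the initial overlaps within species also exceed $q_0+c$. The times with $x_1x_2>0$ are dense in the life of a species, because the drift in (5) is positive on the axes. Choose a finite grid of such times, with mesh less than $c/(4\nu)$.

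A stretch without migration occurs within $\sqrt M$ generations of each grid point. By (10), after it the smallest overlap in the class is at least $q_0+c-o(1)$. Between stretches this overlap decreases at most by the factor $e^{-4\mu}$ per generation. Hence w.h.p. the classes remain cliques on the whole interval, and the true dynamics coincides with the free one. If $q_0\le P^*$ we have $\tau=\infty$, and the first part of Theorem 1 follows.

Suppose $\tau<\infty$. Wait until some species has $n_1,n_2\ge aM$ and $P\le q_0+a$, and then until the end of the next stretch without migration. For small $a$ and large $M$ this happens shortly before $\tau$. Letting $a\to0$ slowly with $M$, we obtain a stopping time $(\tau+o(1))M$ up to which the two dynamics agree w.h.p.

At that time, (10) holds for every species which splits at $\tau$. Average its second relation over $\alpha$, and recall from Lemma 3 that $Q_i$ changes by $o(1)$ during the stretch. This gives $|\bar S_i-v|=o(1)$, and hence (11) with $g_i=Q_i(\tau)-q_0>0$. Condition (12) is $\dot P(\tau)<0$, which holds by Lemma 2, or by (2) for the first species.

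The Proposition now applies, with $\delta\to0$ slowly. It produces the prescribed daughter species in a window of $o(M)$ generations, during which the other species keep following the free dynamics. This proves Theorem 1 and restores the induction hypothesis. By the strong Markov property the successive segments converge jointly in law. By Lemma 1 only boundedly many are needed to reach time $T$. Skorokhod's representation gives the coupling of Theorem 2. ∎

*Proof of Theorem 3.* When all species are cliques, the second parent, like the first, is marginally uniform on its island. Distinct offspring choose their parents independently. By (1), the vector $\Gamma=(\langle q\rangle_{11},\langle q\rangle_{22},\langle q\rangle_{12})$ then has exactly the same conditional drift as without the constraint. In the limit this drift is the right side of (6) at $x_1=x_2=1$, which we denote by $\Phi(\Gamma)$. The conditional variance is $O(1/M)$ per generation.

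W.h.p. the species are cliques outside the splitting windows. These are bounded in number, are delimited by stopping times, and last $o(M)$ generations. Across each of them $\Gamma$ changes by $o(1)$ in probability. Indeed, the contribution of a splitting species to the mean vector of an island is controlled by the Proposition, and that of any other species has drift and variance $O(1/M)$ per generation. Therefore

$$\Gamma(t)=\Gamma(0)+\int_0^t\Phi(\Gamma)\,ds+\mathcal M(t)+r(t), \tag{22}$$

where $\mathcal M$ is a martingale with $\mathbb E|\mathcal M(t)|^2\le Ct$, and $r(t)\to0$ in probability. All the other terms are bounded in $L^2$, so $\mathbb E|r(t)|\to0$.

Since $\Phi$ is affine, taking expectations and using Gronwall's inequality gives the first assertion. Dividing (22) by $t$ shows that $\Phi$, evaluated at the time average of $\Gamma$, tends to zero in probability. Its linear part is invertible, and its zero is $(Q^*,Q^*,P^*)$. ∎

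*Proof of Theorem 4.* We first show that no fluctuation of the frequencies can make a species split much before the age $\Lambda$. By Lemma 1, every species is born with overlaps at least $q_1$, and $q_1>Q^*$ since $q_0>P^*$. Let $(\underline Q,\underline P)$ solve (2) from $(Q^*,Q^*)$. Put $z_2=2\sigma(\underline Q-\underline P)$ and $z_1=1-\underline Q-z_2$. Then

$$\dot z_1=\nu-(1+\nu+2\sigma)z_1+2\sigma z_2,\qquad\dot z_2=2\sigma z_1-(\nu+2\sigma)z_2,$$

so both remain nonnegative. Since $x_i\le1$ and $x_1/x_2+x_2/x_1\ge2$, it follows that $(\underline Q,\underline Q,\underline P)$ is a subsolution of (6) for every frequency path. The monotone contraction of Lemma 1 gives $P\ge\underline P$.

The matrix of (2) is symmetric, and its slow eigenvector is positive. Hence $\underline P(t)-P^*\ge ce^{-\lambda t}$, and no species splits before the age $\Lambda-C$. Conversely, a species which is alone has $x_1=x_2=1$. By comparison with $(Q^0,P^0)$, it splits within a time $t_*\le\Lambda+C$.

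Let $\mathcal N(t)$ be the number of species. Then $\mathcal N-1$ is the number of past splittings both of whose daughters still have descendants. The total frequency of the descendants of one daughter obeys (5). By duality, its mean absorption time is at most the supremum over sample sizes of the mean time to the common ancestor. This is a finite constant $C_0$, because $r$ lineages merge at a rate at least $r(r-2)/4$, and two lineages merge in finite mean time. Thus

$$\int_0^t\mathbb E(\mathcal N-1)\,ds\le C_0J(t). \tag{23}$$

Each splitting ends a life of length at least $\Lambda-C$, so $(\Lambda-C)J\le t+C_0J$. Let $J_1\le J$ be the expected number of splittings of a species which is alone. Each period with $\mathcal N=1$ lasts at most $t_*$ and ends with such a splitting, so $t\le t_*(J_1+1)+C_0J$. These two inequalities give (7). They also give $J_1/J=1-O(1/\Lambda)$ for large $t$.

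A splitting counted in $J_1$ creates daughters at $(1,0)$ and $(0,1)$, whose descendants coexist for a mean time $\tau_0$. These periods are disjoint. The expected time with $\mathcal N\ge2$ therefore lies between $\tau_0J_1-C_0$ and $\tau_0J_1+C_0(J-J_1)$, which gives the last assertion. ∎

We have shown that the criterion $P^*<q_0$ is exact in the infinite population limit, and that it leads to complete and recurrent reproductive isolation. The limit process also accounts for the observation of MP that nothing new happens when $Q^*$ crosses the threshold: as long as $q_0<1/(1+\nu)$, each species keeps its own overlaps $Q_i$ above $q_1>q_0$. The proofs concern infinite genomes, two islands, and the mating rule (ii), which allows self-fertilisation. They do not cover the history after the first splitting when $q_0\ge1/(1+\nu)$, where a single island may itself reach the threshold. Nor do they cover rings of islands, where compatibility may fail to be transitive for long periods.
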